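# Poisson laws for random subshifts without a rate of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimmins and Saussol proved a quenched Poisson limit theorem for random subshifts, assuming a quantitative mixing condition and uniform bounds on the targets and on their short returns. We show that for typical cylinders these hypotheses can be replaced by fibrewise α-mixing alone, with no rate and no uniformity in the environment. In the deterministic case, every non-constant α-mixing stationary process on a finite alphabet therefore satisfies the Poisson law at almost every point. We also give a necessary and sufficient condition for almost sure convergence to hold for arbitrary targets, which contains the Crimmins–Saussol theorem.

## 1. Setting and results

Let $(\Omega,\mathbb P,\theta)$ be invertible and ergodic. Let $X_i$ be the coordinates on $\mathbb N^{\mathbb Z}$, let $\sigma$ be the shift, and put $\mathcal F_I=\sigma(X_i:i\in I)$. We fix a measurable family of probability measures $\mu_\omega$ with
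$$\sigma_*\mu_\omega=\mu_{\theta\omega},\qquad \int H_{\mu_\omega}(X_0)\,d\mathbb P<\infty,$$
where $H$ denotes entropy. This covers every invariant measure of a random subshift of finite type as in [CS]. Indeed, one-sided equivariant families extend uniquely to two-sided ones, and the entropy is at most the logarithm of the alphabet size, which is assumed integrable there.

Write $\nu=\mathbb P(d\omega)\mu_\omega(dx)$, $S=\theta\times\sigma$ and $\mu=\int\mu_\omega\,d\mathbb P$. The fibre mixing coefficient is
$$\alpha_\omega(g)=\sup\{|\mu_\omega(U\cap V)-\mu_\omega(U)\mu_\omega(V)|:\ U\in\mathcal F_{(-\infty,0)},\ V\in\mathcal F_{[g,\infty)}\}.$$

For a target $A\in\mathcal F_{[0,n)}$ with $\mu(A)>0$, put
$$E_k=\sigma^{-k}A,\qquad p_k=\mu_{\theta^k\omega}(A),\qquad T_k=\sum_{i=1}^kp_i,\qquad N=\sum_{k\ge1}1_{E_k}\delta_{T_k}.$$
This is the hitting process of [CS], and $T_k\to\infty$ almost surely. Let $\mathcal D(\omega,A)$ be the Prokhorov distance between the law of $N$ under $\mu_\omega$ and the law of the unit Poisson process on $[0,\infty)$. Let $C_n(y)$ be the cylinder $\{X_0^{n-1}=y_0^{n-1}\}$.

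### Previous results

Rousseau, Saussol and Varandas [RSV] proved a quenched exponential law assuming that $\mu$ also mixes. Crimmins and Saussol [CS] removed that assumption by introducing the clock $T_k$. They prove that $\mathcal D(\omega,A_n)\to0$ almost surely under the following hypotheses.

- **(I)** $\mu_\omega(A_n\cap\sigma^{-j}A_n)$ is at most $\beta_0(j)\mu_\omega(A_n)$ for $j\le n$, and at most $\beta_1(n)\mu_\omega(A_n)$ for $j\ge n$.
- **(II)** $0<\epsilon_n:=\operatorname{ess\,sup}_\omega\mu_\omega(A_n)\to0$.
- **(III)** For all $m$, $U\in\mathcal F_{[0,m)}$ and $V\in\mathcal F_{[m+g,\infty)}$, the covariance of $U$ and $V$ is bounded in modulus by $D(\omega)\alpha(g)$, where $D\in L^p$ and $0<p\le1$. Alternatively, it is bounded by $\mu_\omega(U)\phi(g)$.
- **(IV)** For some gaps $g_n$, we have $g_n\beta_1(n)+\sum_{j=q_n}^n\beta_0(j)+(g_n+n)\epsilon_n\to0$. Also $\alpha(g_n)k_n^{1/p}\to0$, or $\phi(g_n)\to0$ in the second case of (III). Here $q_n$ is the shortest possible return time to $A_n$, and $k_n=\max\{k:T_k\le t\}$ for any fixed $t$.

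In the α-mixing case, (IV) forces $\alpha(g_n)=o(1/g_n)$.

Later quenched theorems, stated for random maps, also need rates. Atnip, Froyland, González-Tokman and Vaienti [AFGV] use a spectral gap. Amorim, Haydn and Vaienti [AHV] use polynomial quenched and annealed decay. Auer [Au] needs no integrability of the mixing constants, but assumes stretched exponential mixing of all orders and sample measures with bounded densities.

Rates were needed even when $\Omega$ is a point. Abadi and Saussol [AS1], extending [GK], showed that for every α-mixing process the hitting time of a cylinder $A$ is approximately exponential with parameter $\lambda(A)\mu(A)$. The factor $\lambda(A)$ can be arbitrarily small. In [AS2] they proved that $\lambda(C_n(y))\to1$ almost everywhere if $\alpha$ decays algebraically. The Poisson approximation of Haydn and Yang [HY] contains the error term $\alpha(g)/\mu(A)$.

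### New results

**Theorem 1.** *Suppose that $\alpha_\omega(g)\to0$ for almost every $\omega$, and that $\mu_\omega$ is not almost surely a point mass. Put $\mathbb P_A(d\omega)=\mu_\omega(A)\,\mathbb P(d\omega)/\mu(A)$. Then for $\mu$-almost every $y$,*
$$\int\mathcal D(\omega,C_n(y))\,\mathbb P_{C_n(y)}(d\omega)\longrightarrow0 .$$
*In particular, $\mathcal D(\omega,C_n(y))\to0$ in $\nu$-probability.*

The measure $\mathbb P_A$ is the law of the environment seen from a visit to $A$. By the ergodic theorem, for $\mathbb P$-almost every $\omega$,
$$\int\mathcal D(\cdot,A)\,d\mathbb P_A=\lim_{m\to\infty}\frac1{T_m}\sum_{k=1}^mp_k\,\mathcal D(\theta^k\omega,A).$$
Thus in almost every environment the quenched Poisson approximation holds from most starting times, as measured by the clock.

**Corollary 2.** *Let $\mu$ be the law of a non-constant stationary α-mixing process with $H(X_0)<\infty$. For $\mu$-almost every $y$, the hitting process of $C_n(y)$, rescaled by $\mu(C_n(y))$, converges to the unit Poisson process. In particular $\lambda(C_n(y))\to1$ almost everywhere.*

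This is Theorem 1 when $\Omega$ is a point. It removes the rate from [AS2], and to my knowledge it is new.

**Corollary 3.** *The conclusion of Theorem 1 holds for invariant random Gibbs measures without uniform aperiodicity or uniform Hölder bounds. It suffices that the alphabet has at least two letters with positive probability, that some product of consecutive transition matrices is positive with positive probability, and that the Hölder constants are log-integrable.*

The precise definition of a Gibbs measure is recalled in Section 6.

Section 8 shows that in Theorem 1 one cannot take every non-periodic $y$, and that convergence in $\nu$-probability cannot be improved to almost sure convergence. Under uniform hypotheses we do get almost sure convergence. Let $\sum^t$ denote the sum over $k\ge1$ with $T_{k-1}\le t$, and define
$$c_n(t,\delta)=\sum\nolimits^t\mu_\omega\Big(E_k\cap\bigcup_{j>k,\ T_j-T_k\le\delta}E_j\Big).$$

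**Theorem 4.** *Suppose that $\bar\alpha(g):=\operatorname{ess\,sup}_\omega\alpha_\omega(g)\to0$, and let $A_n\in\mathcal F_{[0,n)}$ satisfy $0<n\epsilon_n\to0$. For almost every $\omega$, we have $\mathcal D(\omega,A_n)\to0$ if and only if*
$$\lim_{\delta\to0}\limsup_{n\to\infty}c_n(t,\delta)=0\quad\text{for all }t>0.\tag{NC}$$
*Moreover:*

1. *Hypotheses (I)–(IV) imply these assumptions and (NC).*
2. *Suppose that the φ-version of (III) holds with $\phi(g)\to0$ at any rate, and that $\operatorname{ess\,sup}_\omega\sup_x\mu_\omega(C_m(x))<1$ for some $m$. Then $\mathcal D(\omega,C_n(y))\to0$ almost surely, for every non-periodic $(y_i)_{i\ge0}$ whose cylinders have positive $\mu$-measure.*
3. *Suppose that for some $C,\tau>0$, almost surely all $n$-cylinders $A$ satisfy $\mu_\omega(A)\le Ce^{-\tau n}$ and $\mu_\omega(A\cap\sigma^{-j}A)\le Ce^{-\tau\min(j,n)}\mu_\omega(A)$. If $\bar\alpha(g)=O((\log g)^{-2-\eta})$ for some $\eta>0$, then $\mathcal D(\omega,C_n(y))\to0$ for $\nu$-almost every $(\omega,y)$.*

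### Method

The main task is to exclude clustering at all scales shorter than the hitting time. Summing a mixing estimate over these scales would require a rate. Instead we compare two growth rates.

- If a typical word clusters, its suffixes form exponentially larger clusters. The idea of viewing the occurrences of a word as a thinning of those of a subword comes from Downarowicz and Lacroix [DL].
- Outside a single small exceptional set, α-mixing allows cluster sizes to grow only by a bounded factor each time the scale grows by a large factor. This uses a localized variant of Bradley's "ρ-mixing except on small sets" [Br], proved in Lemma 8.

We use standard ergodic and martingale theorems. One of them is Hunt's lemma: if $f_n\to0$ boundedly and almost surely, then $\mathbb E(f_n\mid\mathcal G_n)\to0$ almost surely along any filtration.

We also use two covariance inequalities, for $f,f'$ measurable with respect to σ-algebras with mixing coefficient $\alpha$:
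$$|\operatorname{Cov}(f,f')|\le C\alpha^{1/2}\|f\|_4\|f'\|_4,\tag{1}$$
$$|\mathbb E\langle f,f'\rangle-\langle\mathbb Ef,\mathbb Ef'\rangle|\le C\alpha\|f\|_\infty\|f'\|_\infty.\tag{2}$$
The constants are absolute. Inequality (1) is for real variables [Da], and (2) is for variables in a separable Hilbert space [DP].

## 2. A criterion for Poisson convergence

Put
$$a_n(t)=\max_{k\ge1,\ T_{k-1}\le t}(p_k+\dots+p_{k+2n}),\qquad b_n(t)=\sum\nolimits^tp_k\,\alpha_{\theta^{k-n}\omega}(n).$$

**Lemma 5.** *Let $(\omega_n,A_n)$ be a sequence with divergent clocks, such that $a_n(t),b_n(t)\to0$ for every $t$. Then $\mathcal D(\omega_n,A_n)\to0$ if and only if (NC) holds.*

*Proof.* Write $P$ and $\mathbb E$ for probability and expectation under $\mu_{\omega_n}$. For every bounded interval $J$ we have $\mathbb EN(J)\to|J|$, and
$$P(N(J)=0)=1-\mathbb EN(J)+\mathbb E(N(J)-1)_+.\tag{3}$$

Assume (NC). By Kallenberg's theorem [Re, Proposition 3.22], it remains to show that $P(N(R)=0)\to e^{-|R|}$ for each finite union of intervals $R\subset[0,t]$. Split $R$ into finitely many intervals $J_1<J_2<\cdots$ of positive length at most $\delta$.

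Put $\eta_n=\sqrt{a_n(t)+b_n(t)}$. The sites $k$ with $T_k\in(\sup J_i-\eta_n,\sup J_i)$ have total mass $\sum p_k\ge\eta_n-2a_n(t)$. Hence one of them, $k_i$, satisfies
$$\alpha_{\theta^{k_i-n}\omega_n}(n)\le \frac{b_n(t)}{\eta_n-2a_n(t)}\to0.$$

Let $U_i$ be the event that no $E_k$ occurs with $T_k\in J_i$ and $k\le k_i-2n$. It differs from $\{N(J_i)=0\}$ by probability at most $a_n(t)+\eta_n$. Also $U_i\in\mathcal F_{(-\infty,k_i-n)}$, while all later $U_j$ lie in $\mathcal F_{[k_i,\infty)}$. Therefore
$$P(N(R)=0)=\prod_iP(N(J_i)=0)+o(1).$$
Since $\sum_i\mathbb E(N(J_i)-1)_+\le c_n(t,\delta)$, (3) gives
$$|P(N(R)=0)-e^{-|R|}|\le c_n(t,\delta)+t\delta+o(1).$$
Let $n\to\infty$ and then $\delta\to0$.

Conversely, $c_n(t,\delta)\le\sum_J\mathbb E(N(J)-1)_+$, where $J=[i\delta,(i+2)\delta)$ and $0\le i\le(t+1)/\delta$. Under Poisson convergence, (3) shows that each term tends to $e^{-2\delta}-1+2\delta\le2\delta^2$. This gives (NC). ∎

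**Lemma 6.** *For measurable $e\ge0$,*
$$\int\mu_\omega(A)\sum\nolimits^te(\theta^k\omega)\,d\mathbb P\le(t+1)\int e\,d\mathbb P.$$

*Proof.* By invariance, the left side equals
$$\int e(\omega)\sum_{k\ge1}p_{-k}\,1\{p_{-k+1}+\dots+p_{-1}\le t\}\,d\mathbb P.$$
The inner sum is at most $t+1$. ∎

## 3. Regular points

In Sections 3–5 we assume the hypotheses of Theorem 1. For finite $s$ and $1\le s\le n\le\infty$, set
$$I_{s,n}(\omega,x)=-\log\mu_\omega\big(X_0^{s-1}=x_0^{s-1}\mid\mathcal F_{[s,n)}\big)(x),\qquad h=\int I_{1,\infty}\,d\nu .$$

**Lemma 7.** *We have $0<h<\infty$. For $\nu$-almost every $(\omega,x)$,*
$$\sup_{s\le n\le\infty}|I_{s,n}/s-h|\to0\quad(s\to\infty),$$
*and for all large $n$, with $m=\lceil n/2\rceil$,*
$$x_m^{n-1}\ne x_{m+j}^{n-1+j}\qquad(1\le j<n).\tag{4}$$

*Proof.* First, $\nu$ is ergodic. Take $f=u(\omega)v(x)$ bounded, with $v$ depending on finitely many coordinates. Since $\int\alpha_\omega(g)\,d\mathbb P\to0$, the $\mu_\omega$-variances of the Birkhoff averages of $f$ tend to zero in $L^1(\mathbb P)$. Their $\mu_\omega$-means converge to a constant, by ergodicity of $\theta$. Such functions span a dense subspace of $L^2(\nu)$.

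We now follow Breiman's proof of the Shannon–McMillan–Breiman theorem. By martingale convergence, $I_{1,n}\to I_{1,\infty}$. Stopping when the conditional probability of a given letter first falls below $e^{-u}$ gives
$$\mu_\omega\big(\sup_nI_{1,n}>u\big)\le\sum_a\min\{\mu_\omega(X_0=a),e^{-u}\}.$$
The right side has integral at most $H_{\mu_\omega}(X_0)+1$ over $u>0$. Thus $h<\infty$, and $\Delta_M=\sup_{n\ge M}|I_{1,n}-I_{1,\infty}|$ tends to zero in $L^1(\nu)$.

The chain rule $I_{s,n}=\sum_{i<s}I_{1,n-i}\circ S^i$ yields
$$\Big|I_{s,n}-\sum_{i<s}I_{1,\infty}\circ S^i\Big|\le\sum_{i<s}\Delta_M\circ S^i+\sum_{s-M<i<s}\Delta_1\circ S^i .$$
The uniform convergence follows from the ergodic theorem, letting $s\to\infty$ and then $M\to\infty$.

Suppose $h=0$. Then $X_{-1}$ is $\mathcal F_{[g,\infty)}$-measurable modulo $\mu_\omega$ for every $g$. Each $p=\mu_\omega(X_{-1}=a)$ therefore satisfies $p(1-p)\le\alpha_\omega(g)\to0$. By equivariance $\mu_\omega$ is almost surely a point mass, which is excluded.

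Finally, if (4) fails, then $x_m^{n-1}$ is one of at most $n$ words determined by $x_n^\infty$. The conditional probability of $x_m^{n-1}$ given $\mathcal F_{[n,\infty)}$ is $\exp(I_{m,\infty}-I_{n,\infty})$, which is eventually at most $e^{-hn/4}$. The event that this bound holds while (4) fails has probability at most $ne^{-hn/4}$. Apply Borel–Cantelli. ∎

The next lemma gives an error proportional to the probabilities of the events involved. One exceptional set serves all windows, and its version for a given window depends only on that window.

**Lemma 8.** *Fix $g\ge1$ and $\varepsilon>0$. There are events $\Gamma_{L,L'}\in\mathcal F_{[-L,g+L')}$, for $L,L'\ge1$, depending measurably on $\omega$, such that*
$$\mu_\omega\Big(\bigcap_{L,L'}\Gamma_{L,L'}\Big)\ge1-C\varepsilon^{-2}\alpha_\omega(g),$$
*with $C$ absolute, and such that for all $U\in\mathcal F_{[-L,0)}$ and $V\in\mathcal F_{[g,g+L')}$,*
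$$\mu_\omega(U\cap V\cap\Gamma_{L,L'})\le\mu_\omega(U)\mu_\omega(V)+\varepsilon\big(\mu_\omega(U)+\mu_\omega(V)\big).\tag{5}$$

*Proof.* Write $P=\mu_\omega$, $\mathcal P_L=\mathcal F_{[-L,0)}$ and $\mathcal Q_{L'}=\mathcal F_{[g,g+L')}$. Enumerate, independently of $\omega$, all quadruples $(L,U,L',V)$ in which $U\in\mathcal P_L$ and $V\in\mathcal Q_{L'}$ are finite unions of atoms.

Go through the list, and let $\mathbf U,\mathbf V$ denote the unions of the sets $U,V$ accepted so far. Accept a quadruple if all of the following hold:

- $\operatorname{Cov}(1_U,1_V)>\varepsilon(P(U)+P(V))$;
- $P(\mathbf U\mid\mathcal P_L)\le\frac12$ almost surely on $U$;
- $P(\mathbf V\mid\mathcal Q_{L'})\le\frac12$ almost surely on $V$.

Each decision is measurable in $\omega$.

Consider any finite initial segment $(L_i,U_i,L_i',V_i)$ of the accepted quadruples. Put
$$\Sigma=\sum_i(P(U_i)+P(V_i)),\qquad F=\sum_i1_{U_i}.$$
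The sets $U_i'=U_i\setminus\bigcup_{j<i}U_j$ are disjoint, and $1_{U_i}\le2P(U_i'\mid\mathcal P_{L_i})$. By Doob's $L^2$ inequality,
$$\mathbb EF^2\le2\sum_i\mathbb E\big[1_{U_i'}\,\mathbb E(F\mid\mathcal P_{L_i})\big]\le2\Sigma^{1/2}\Big\|\sup_L\mathbb E(F\mid\mathcal P_L)\Big\|_2\le4\Sigma^{1/2}\|F\|_2 .$$
So $\mathbb EF^2\le16\Sigma$. The same bound holds for $\sum_i1_{V_i}$.

Take independent random signs $\xi_i$, and put $f=\sum\xi_i1_{U_i}$ and $f'=\sum\xi_i1_{V_i}$. Averaged over the signs, $\|f\|_4^4$ is at most $3\,\mathbb EF^2\le48\Sigma$, and likewise for $f'$. Averaging (1) over the signs gives
$$\varepsilon\Sigma\le\sum_i\operatorname{Cov}(1_{U_i},1_{V_i})\le C\alpha_\omega(g)^{1/2}(48\Sigma)^{1/2}.$$
Hence the final unions satisfy $P(\mathbf U)+P(\mathbf V)\le C'\varepsilon^{-2}\alpha_\omega(g)$.

With these final unions, define
$$\Gamma_{L,L'}=\{P(\mathbf U\mid\mathcal P_L)\le\tfrac12\}\cap\{P(\mathbf V\mid\mathcal Q_{L'})\le\tfrac12\}.$$
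Doob's maximal inequality gives the first assertion.

For (5), let $\tilde U$ be a finite union of atoms of $\mathcal P_L$ inside $U\cap\{P(\mathbf U\mid\mathcal P_L)\le\frac12\}$, and choose $\tilde V$ similarly. This pair satisfied the last two conditions when its turn came. If it had also satisfied the first, it would have been accepted. Then $P(\mathbf U\mid\mathcal P_L)=1$ on the non-null set $\tilde U$, a contradiction. So the first condition fails for $\tilde U,\tilde V$. Letting these sets increase proves (5). ∎

We now fix constants that depend only on $h$. Let $\gamma=h/14$, and choose integers $r,K$ and a number $\varepsilon$ with
$$e^{hr/4}\ge12,\qquad K\ge e^{6hr},\qquad\varepsilon=K^{-2}.$$
Note that $e^{(h+\gamma)r}\le K^{1/5}$.

Given $g$, call $c\in\mathbb Z$ a *good cut* for $(\omega,x)$ if $S^c(\omega,x)\in\bigcap_{L,L'}\Gamma_{L,L'}$, and a *bad cut* otherwise. Let $\mathcal M$ be the set of $(\omega,x)$ such that, for every $L\ge1$, at most $L/(4K)$ of the cuts in $[-L,L]$ are bad.

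Given also $s_0$, let $\mathcal R=\mathcal R(g,s_0)$ be the set of *regular* points, meaning those for which:

- **(R1)** $|I_{s,n}-hs|\le\gamma s$ whenever $s_0\le s\le n\le\infty$;
- **(R2)** (4) holds for all $n\ge s_0$;
- **(R3)** $\mu_\omega(\mathcal M\mid\mathcal F_{[s,\infty)})\ge\frac12$ for all $s\ge0$.

By Lemma 8 and the maximal ergodic theorem, $\nu(\mathcal M^c)\to0$ as $g\to\infty$. By the maximal inequality for reverse martingales, (R3) fails with probability at most $2\nu(\mathcal M^c)$. Together with Lemma 7, this gives
$$\nu(\mathcal R(g,s_0))\to1\qquad(g,s_0\to\infty).\tag{6}$$

## 4. Regular occurrences do not cluster

Fix $g$, $s_0$, a typical $\omega$, and the cylinder $A$ of a word $w$ of length $n\ge s_0$. Write $P=\mu_\omega$. Let $\mathcal R_k$ and $\mathcal M_k$ be the events $S^k(\omega,x)\in\mathcal R$ and $S^k(\omega,x)\in\mathcal M$. The occurrences of the suffixes of $w$ are
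$$E_k^s=\{X_{k+i}=w_i\text{ for }s\le i<n\}.$$

Call a site $k$ *admissible* if
$$e^{-(h+\gamma)n}\le p_k\le e^{-(h-\gamma)n},\qquad P(E_k^s)\le e^{(h+\gamma)s}p_k\quad(s_0\le s\le n).$$
By (R1), $P(E_k\cap\mathcal R_k)=0$ unless $k$ is admissible. For $Q\subset\mathbb Z$, let $q(Q)$ be the sum of $p_k$ over the admissible $k\in Q$.

**Proposition 9.** *Let $d_0\ge4$ be a power of two with $rd_0\ge s_0$. Let $n$ exceed a threshold depending only on $h,g,d_0$. Then every finite interval $I\subset\mathbb Z$ with $q(I)<K^{-d_0}$ satisfies*
$$\sum_{k\in I}P\Big(E_k\cap\mathcal R_k\cap\bigcup_{j\in I,\ j>k}(E_j\cap\mathcal R_j)\Big)\le4\big(2^{-d_0}+e^{-2hn/35}\big)\,q(I).$$

The proof has four steps.

### Step 1. Thinning

For $s_0\le s\le n$ and $G\in\mathcal F_{[k+s,\infty)}$, we claim that
$$P(E_k\cap\mathcal R_k\cap G)\le2e^{-(h-\gamma)s}P(\mathcal M_k\cap G).\tag{7}$$
Put $W=\{X_k^{k+s-1}=w_0^{s-1}\}$, and let $Y\in\mathcal F_{[k+s,\infty)}$ be the event on which
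$$P(W\mid\mathcal F_{[k+s,\infty)})\le e^{-(h-\gamma)s},\qquad P(\mathcal M_k\mid\mathcal F_{[k+s,\infty)})\ge\tfrac12 .$$
By (R1) and (R3), $E_k\cap\mathcal R_k\subset W\cap Y$ almost surely. Moreover
$$P(W\cap Y\cap G)\le e^{-(h-\gamma)s}P(Y\cap G),\qquad P(Y\cap G)\le2P(\mathcal M_k\cap G).$$
This proves (7).

### Step 2. Cells

Let $d_1$ be the largest power of two with $K^{d_1}\le e^{hn/2}$. Then $K^{d_1}>e^{hn/4}$ and $rd_1\le n/12$. For large $n$ we also have $d_1\ge d_0$.

For $d\le d_1$, the *cells of level $d$* are the non-empty sets
$$\{k\in I:\ q(I\cap(-\infty,k))\in[iK^{-d},(i+1)K^{-d})\},\qquad i\ge0 .$$
They are intervals that partition $I$. Each cell has at most $K$ children at the next level, and $I$ is the only cell of level $d_0$.

For large $n$, every site has
$$q(\{k\})\le e^{-13hn/14}\le \frac{K^{-d_1}}{8(n+g)}.$$
So each cell of level $d$ has $q$-mass at most $2K^{-d}$. Each cell other than the last of its level has mass at least $K^{-d}/2$, and therefore contains at least $4(n+g)$ sites.

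### Step 3. Cluster sizes grow slowly

Let $d_0\le d\le d_1/2$ and $s=rd$. For a cell $Q$ of level between $d$ and $2d$, let $Z_Q$ be the number of level-$2d$ cells in $Q$ that contain an admissible $k$ for which $E_k^{2s}\cap\mathcal M_k$ occurs. We prove that
$$\mathbb EZ_Q^2\le33^d\,e^{2(h+\gamma)s}q(Q)\qquad\text{for }Q\text{ of level }d.\tag{8}$$

The variables $Z_Q$ depend on all coordinates, so we construct local majorants $V_Q\ge Z_Q^2$. For $Q=[u,v]$, the variable $V_Q$ will be $\mathcal F_{[u,v+n)}$-measurable. It will vanish unless $E_k^{2s}$ occurs for some admissible $k\in Q$. At level $2d$, let $V_Q$ be the indicator of that event.

Now let $Q=[u,v]$ have children $Q_1<Q_2<\cdots$, with variables $Z_a,V_a$ already defined. Write $|Q_a|$ for the number of sites in $Q_a$.

*Colouring the children.* Join $a<b$ by an edge if every child strictly between them is strictly shorter than both $Q_a$ and $Q_b$. Each vertex has at most two neighbours at least as long as itself, since only the nearest such child on each side can be a neighbour. Colouring greedily in order of decreasing length gives a proper colouring with three colours.

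Let $a<b$ have the same colour. Then there is a child strictly between them. Let $J$ be a longest one, so that $|J|\ge\min(|Q_a|,|Q_b|)$. Call a cut $c$ *valid* if $[c-n,c+g]\subset J$. By Step 2 there are at least $3|J|/4$ valid cuts.

For valid $c$, let $\Gamma(c)$ be the event of Lemma 8, translated to $c$, for the two windows $[u,c)$ and $[c+g,v+n)$. Note that $V_a$ depends only on the first window and $V_b$ only on the second. Let $\chi_{ab}$ be the indicator that at least $|J|/2$ of the events $\Gamma(c)$ occur. Define
$$V_Q=3\sum_aV_a+6\sum_{a<b\text{ of the same colour}}\chi_{ab}\sqrt{V_aV_b}.$$
This has the required measurability and vanishing properties.

*Domination.* Suppose $Z_aZ_b>0$. Then the shorter of $Q_a,Q_b$ contains a site $k$ at which $\mathcal M_k$ holds, and $J\subset[k-K|J|,k+K|J|]$. So $J$ contains at most $|J|/4$ bad cuts, and $\chi_{ab}=1$. Cauchy–Schwarz over the three colour classes now gives $Z_Q^2\le V_Q$.

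*Expectation.* The children have level at least $d+1$, and $d\ge4$. Hence
$$P(V_a>0)\le e^{2(h+\gamma)s}\cdot2K^{-d-1}\le2K^{-d/2-1}\le\varepsilon .$$
We have $\chi_{ab}\le2|J|^{-1}\sum_{c\text{ valid}}1_{\Gamma(c)}$. Apply (5) to $\{V_a>z\}$ and $\{V_b>z\}$, and integrate over $z>0$. This gives
$$\mathbb E[\chi_{ab}\min(V_a,V_b)]\le4\varepsilon(\mathbb EV_a+\mathbb EV_b).$$
Since $\sqrt{V_aV_b}\le K^{-1}(V_a+V_b)+K\min(V_a,V_b)$ and $\varepsilon=K^{-2}$, we obtain
$$\mathbb E[\chi_{ab}\sqrt{V_aV_b}]\le5K^{-1}(\mathbb EV_a+\mathbb EV_b).$$
There are at most $K$ children, so $\mathbb EV_Q\le33\sum_a\mathbb EV_a$.

At level $2d$, admissibility gives $\mathbb EV_Q\le e^{2(h+\gamma)s}q(Q)$. Iterating over $d$ levels proves (8).

### Step 4. Comparing the two rates

For admissible $k\in I$, let $B_k(d)$ be the event that $E_j^{rd}$ occurs for some admissible $j\ge k+n$ in the level-$d$ cell of $k$. Let $O_k$ be the event that no $E_j^{\lceil n/2\rceil}$ with $k<j<k+n$ occurs. By (R2), $E_k\cap\mathcal R_k\subset O_k$.

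The $k$-th event in Proposition 9 therefore implies $B_k(d_0)$. On it, either $B_k(d_1)$ occurs, or $B_k(d)\setminus B_k(2d)$ occurs for some power of two $d\in[d_0,d_1)$.

*The first alternative.* This is a crude estimate of the kind used in [Ko]. Since $B_k(d_1)\in\mathcal F_{[k+n,\infty)}$, (7) with $s=n$ gives
$$P(E_k\cap\mathcal R_k\cap B_k(d_1))\le2e^{2\gamma n}p_k\cdot2K^{-d_1}e^{(h+\gamma)rd_1}\le4p_k\,e^{hn/7-hn/5}.$$
The sum over $k$ is at most $4e^{-2hn/35}q(I)$.

*The second alternative.* Put $s=rd$ and
$$G_k=E_k^{2s}\cap O_k\cap\big(B_k(d)\setminus B_k(2d)\big).$$
Since $2s\le n/12$, we have $G_k\in\mathcal F_{[k+2s,\infty)}$.

In each level-$2d$ cell, $G_k$ occurs for at most one admissible $k$. Indeed, a later occurrence $E_j^{2s}$ in that cell contradicts $O_k$ if $j<k+n$, and implies $B_k(2d)$ otherwise.

Let $Q$ be a cell of level $d$, and let $F_Q$ be the event that $E_j^s$ occurs for some admissible $j\in Q$. With sums restricted to admissible sites, we have
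$$\sum_{k\in Q}1_{\mathcal M_k\cap G_k}\le Z_Q1_{F_Q},\qquad P(F_Q)\le e^{(h+\gamma)s}q(Q).$$
Apply (7) with $2s$ in place of $s$, then Cauchy–Schwarz and (8):
$$\begin{aligned}\sum_{k\in Q}P(E_k\cap\mathcal R_k\cap G_k)&\le2e^{-2(h-\gamma)s}(\mathbb EZ_Q^2)^{1/2}P(F_Q)^{1/2}\\&\le2\cdot33^{d/2}e^{-2(h-\gamma)s+\frac32(h+\gamma)s}q(Q)\\&=2\big(\sqrt{33}\,e^{-hr/4}\big)^dq(Q)\le2\cdot2^{-d}q(Q).\end{aligned}$$
Summing over $Q$ and over $d\ge d_0$ gives at most $4\cdot2^{-d_0}q(I)$. This proves Proposition 9. ∎

## 5. Proof of Theorem 1

Take $A=C_n(y)$ and write $\mathbb P_n=\mathbb P_A$. We verify the conditions of Lemma 5 in $\mathbb P_n$-probability, for almost every $y$.

**The quantity $a_n$.** By Lemma 7, $\mu_\omega(C_n(x))\le n^{-2}$ eventually, $\nu$-almost surely. Hunt's lemma gives $\mathbb P_n(p_0>n^{-2})\to0$ for almost every $y$. By Lemma 6,
$$\zeta_n:=\sum\nolimits^{t+1}p_k1\{p_k>n^{-2}\}$$
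has $\mathbb P_n$-mean tending to zero.

Suppose $\zeta_n+(2n+1)n^{-2}<1$. Adding the terms of a window in $a_n(t)$ one at a time shows that the clock stays below $t+1$ on that window. Hence $a_n(t)\le\zeta_n+(2n+1)n^{-2}$, and $a_n(t)\to0$ in probability.

**The quantity $b_n$.** The number $\alpha_{\theta^{-n}\omega}(n)$ is the mixing coefficient across the gap $[-n,0)$. It decreases in $n$ and its mean tends to zero, so it tends to zero almost surely. By Lemma 6 and Hunt's lemma,
$$\int b_n(t)\,d\mathbb P_n\le(t+1)\int\alpha_{\theta^{-n}\omega}(n)\,d\mathbb P_n\to0 .$$

**The quantity $c_n$.** This is the expected number of pairs of consecutive hits $1\le k<j$ with $T_{k-1}\le t$ and $T_j-T_k\le\delta$. Fix $\mathcal R$ and $d_0$ as in Proposition 9, and let $3\delta\le K^{-d_0}$.

Each irregular hit belongs to at most two such pairs. Every pair lies in one of the intervals
$$I_i=\{k\ge1:\ T_k\in[i\delta,(i+2)\delta),\ T_k\le t+2\}.$$
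For large $n$ we have $q(I_i)<K^{-d_0}$, and $\sum_iq(I_i)\le2(t+2)$. Proposition 9 gives
$$c_n(t,\delta)\le2\sum\nolimits^{t+2}\mu_\omega(E_k\setminus\mathcal R_k)+8(t+2)\big(2^{-d_0}+e^{-2hn/35}\big).$$

By Lemma 6, the first term has $\mathbb P_n$-mean at most $2(t+3)\nu(\mathcal R^c\mid C_n(y))$. Use martingale convergence, and recall that $d_0$ can be arbitrarily large. We get
$$\lim_{\delta\to0}\limsup_n\int c_n(t,\delta)\,d\mathbb P_n\le2(t+3)\,\nu(\mathcal R^c\mid\mathcal F_{[0,\infty)})(y).$$
By (6) there is a sequence of regular sets whose complements have summable measure. Along it the right side tends to zero for almost every $y$. So the left side is zero.

**Conclusion.** Fix such a $y$ and $\eta>0$. Choose $\delta_j>0$ with
$$\limsup_n\mathbb P_n\big(c_n(j,\delta_j)>1/j\big)<\eta2^{-j}.$$
Let $\Omega_n$ be the set on which $a_n(j_n),b_n(j_n)\le1/j_n$ and $c_n(j,\delta_j)\le1/j$ for all $j\le j_n$. If $j_n\to\infty$ slowly enough, then $\mathbb P_n(\Omega_n)\ge1-2\eta$ for large $n$.

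These quantities are monotone in $t$ and $\delta$. After removing a null set, Lemma 5 therefore gives Poisson convergence along every sequence $\omega_n\in\Omega_n$. Hence $\sup_{\Omega_n}\mathcal D(\cdot,C_n(y))\to0$. Since $\mathcal D\le1$ and $\eta$ is arbitrary, the first assertion follows. Integrating it over $y$ gives the second. ∎

## 6. Proof of Corollary 3

Consider a random subshift with alphabets $\{1,\dots,b(\omega)\}$, where $\log b\in L^1$, and with transition matrices $Q(\omega)$ having no zero row or column.

We use the Gibbs property of [CS], allowing random constants. There are measurable functions $\psi$ and $H>0$ such that, for every $m$, the conditional probability under $\mu_\omega$ of an allowed word $u=X_0^{m-1}$ given $X_m^\infty=z$ is proportional to
$$H(\omega,uz)\exp\sum_{i<m}\psi(S^i(\omega,uz)).$$
We require
$$\operatorname{var}_k\psi(\omega,\cdot)+\operatorname{var}_k\log H(\omega,\cdot)\le\kappa(\omega)\rho^k\qquad(k\ge0),$$
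where $\operatorname{var}_k$ is the maximal oscillation on $k$-cylinders, $\rho<1$, and $\log^+\kappa\in L^1$. Then
$$\Theta(\omega)=\sum_{i\ge1}\kappa(\theta^{-i}\omega)\rho^i$$
is almost surely finite. We check the hypotheses of Theorem 1.

**The tail σ-algebra is trivial.** Choose $M$ and $C$ so that the following set $\Omega^*$ has positive measure. On $\Omega^*$, the product $Q(\theta^{-1}\omega)\cdots Q(\theta^{M-1}\omega)$ is positive, and $\Theta(\omega)$, $\kappa(\theta^i\omega)$ and $b(\theta^i\omega)$ are at most $C$ for $0\le i<M$.

Let $m\ge1$ with $\theta^m\omega\in\Omega^*$, and condition on $X_{m+M}^\infty=z$. Every allowed word $u$ of length $m$ is joined to $z$ by at least one and at most $C^M$ words $v$ of length $M$. For fixed $u$, the logarithm of the weight of $uvz$ varies by at most $(M+1)C$ as $v$ and $z$ vary.

So the conditional probabilities of $u$ for different $z$ are positive, and they agree up to a factor $C'$ independent of $m$. It follows that
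$$\mu_\omega(U\cap V)\ge\mu_\omega(U)\mu_\omega(V)/C'\qquad(U\in\mathcal F_{[0,m)},\ V\in\mathcal F_{[m+M,\infty)}).$$
Almost surely this holds for arbitrarily large $m$. Take $V$ in the tail σ-algebra and let $U$ approximate $V^c$. Then $\mu_\omega(V)\in\{0,1\}$.

The same argument shows that every letter has positive probability. So $\mu_\omega$ is not a point mass when $b(\omega)\ge2$.

**Mixing.** Apply the Gibbs property at $\theta^{-m}\omega$. If two futures share their first $k\ge1$ letters, they allow the same pasts, and the logarithms of the weights differ by at most $\rho^k\Theta(\omega)$. Hence, uniformly in $m$ and $U\in\mathcal F_{[-m,0)}$,
$$|\mu_\omega(U\mid\mathcal F_{[0,\infty)})-\mu_\omega(U\mid\mathcal F_{[0,k)})|\le e^{2\rho^k\Theta(\omega)}-1 .$$
Therefore $\alpha_\omega(g)$ is at most this number plus the mixing coefficient between $\mathcal F_{[0,k)}$ and $\mathcal F_{[g,\infty)}$. The latter tends to zero as $g\to\infty$, because the tail is trivial and $\mathcal F_{[0,k)}$ is finite modulo $\mu_\omega$. Letting $k\to\infty$ gives $\alpha_\omega(g)\to0$. ∎

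## 7. Proof of Theorem 4

We have $a_n(t)\le(2n+1)\epsilon_n$ and $b_n(t)\le(t+1)\bar\alpha(n)$. The equivalence is therefore Lemma 5.

**Part 1.** In the α-case of (III), choose $D_0$ with $\mathbb P(D\le D_0)>0$. Apply (III) at $\theta^{-m}\omega$ along times $m\to\infty$ with $D(\theta^{-m}\omega)\le D_0$. This gives $\bar\alpha(g)\le D_0\alpha(g)$; a similar observation appears in [Au, §3]. In the φ-case, $\bar\alpha\le\phi$. By (IV) and monotonicity, $\bar\alpha(g)\to0$ in both cases. Also $n\epsilon_n\to0$.

Use (I) for return times up to $n+g_n$ and (III) for longer ones. This gives
$$c_n(t,\delta)\le(t+1)\Big(\delta+g_n\beta_1(n)+\sum_{j=q_n}^n\beta_0(j)\Big)+e_n .$$
Here $e_n=(t+1)\phi(g_n)$ in the φ-case. In the α-case,
$$e_n=\alpha(g_n)\sum_{k=1}^{k_n+1}D(\theta^k\omega)=O(\alpha(g_n)k_n^{1/p}),$$
by the ergodic theorem for $D^p$. Now (IV) gives (NC).

**Part 2.** Conditioning successively on blocks of length $m$, separated by a large fixed gap, shows that all $n$-cylinders have measure at most $Ce^{-\tau n}$ for some $C,\tau>0$.

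Let $A=C_n(y)$, and let $\pi=\pi_n$ be the least period of the word $y_0^{n-1}$. Since $y$ is not periodic, $\pi_n\to\infty$. We bound the conditional probability, given $A$, of a return at time $j$, in three ranges.

- *$j\le n/2$.* Then $j$ is a period of the word and $\pi+j\le n$. By the Fine–Wilf theorem, $\gcd(\pi,j)$ is a period, so $\pi$ divides $j$. All these returns thus force the same $\pi$ letters after $A$. Using half of those letters as a gap bounds the probability of their union by $\phi(\lfloor\pi/2\rfloor)+Ce^{-\tau\pi/2}$.
- *$n/2<j\le2n$.* Keep only the last $\lfloor n/4\rfloor$ letters of the returning word. The union has conditional probability at most $\phi(\lfloor n/4\rfloor)+2nCe^{-\tau\lfloor n/4\rfloor}$.
- *$j>2n$ and $T_j\le\delta$.* The union has conditional probability at most $\phi(n)+\delta$.

These bounds are uniform in $\omega$. Hence $c_n(t,\delta)\le(t+1)(\delta+o(1))$.

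**Part 3.** Almost every $y$ is non-periodic, since the sample measures have no atoms. Put $A=C_n(y)$. Returns within $e^{\tau n/2}$ steps contribute at most
$$C(t+1)\Big(\sum_{j\ge\pi_n}e^{-\tau j}+e^{-\tau n/2}\Big)=o(1)$$
to $c_n(t,\delta)$.

For longer returns, let $\delta\le1$, and let $L$ range over the powers of two with $L\ge e^{\tau n/2}/4$. Define
$$U_{c,L}=\bigcup\Big\{E_k:\ c-L\le k<c,\ \sum_{k<i<c}p_i\le\delta\Big\},$$
$$V_{c,L}=\bigcup\Big\{E_j:\ c+L\le j<c+4L,\ \sum_{c\le i\le j}p_i\le\delta\Big\}.$$
A pair of consecutive hits counted by $c_n$, with $j-k\in[2L,4L)$, makes $U_{c,L}\cap V_{c,L}$ occur for each of the $L$ cuts $c\in(k,k+L]$. A cut separates at most one pair of consecutive hits. So the long returns contribute at most
$$\sum_L\frac1L\sum_{c\ge1,\ T_{c-1}\le t+2}\mu_\omega(U_{c,L}\cap V_{c,L}).$$
Write each probability as a product plus a covariance.

Bound each product by a sum of terms $p_kp_j$. These terms satisfy $L<j-k<5L$, $T_j\le t+3$ and $\sum_{k<i\le j}p_i\le2\delta$. A given pair occurs for at most three values of $L$, and for at most $L$ cuts in each case. The products therefore contribute at most $3(t+3)(2\delta+Ce^{-\tau n})$.

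For the covariances, put
$$e_n(\omega,A)=\sum_LL^{-1}|\operatorname{Cov}(1_{U_{0,L}},1_{V_{0,L}})|.$$
As $A$ ranges over the $n$-cylinders, the vectors $(\pm1_{U_{0,L}})_A$ and $(1_{V_{0,L}})_A$ have $\ell^2$-norms at most $\sqrt L$ and $\sqrt{3L}$. For large $n$ they are separated by a gap of at least $L/2$. Choose the signs to match those of the covariances. Then (2) gives
$$\sum_Ae_n(\omega,A)\le C\sum_L\bar\alpha(L/2)=O(n^{-1-\eta}).$$
Summing Lemma 6 over $A$ shows that the covariance contribution has $\nu$-mean $O(n^{-1-\eta})$. This is summable, so that contribution tends to zero $\nu$-almost surely. Taking integer $t$ and rational $\delta$ proves (NC). ∎

## 8. The two restrictions in Theorem 1 are necessary

**Non-periodicity of $y$ is not enough.** Form a stationary process by concatenating independent blocks. Use the block $2$ with probability $1/2$, and the block $10^m10^m$ with probability $2^{-m-1}$ for $m\ge1$. The process is a function of an aperiodic positive recurrent Markov chain, so it is α-mixing.

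Take $y=1000\cdots$ and $A_n=C_n(y)$. Then $\mu(A_n)\asymp2^{-n}$. The blocks with $m=n-1$ give $\mu(A_n\cap\sigma^{-n}A_n)\ge\mu(A_n)/4$ for $n\ge2$. So (NC) fails, and by Theorem 4 so does Poisson convergence.

**Almost sure convergence can fail even when $\alpha_\omega\equiv0$.** Let $\omega=(z,w)$, where $z$ is a point of the dyadic odometer and $w=(w_i)$ is a sequence of independent fair bits. This base is ergodic.

Call a site $i$ *frozen* if $(z+i)\bmod8^j<4^j$ for some $j\ge2$. This has probability at most $1/2$. Under $\mu_\omega$, let $X_i=w_i$ at frozen sites, and let the other coordinates be independent fair bits. Theorem 1 applies.

Work under $\nu$, conditionally on $z$. Let $\Lambda_n$ be the set of $k\in[2^n,2^{n+1}-n]$ for which $[k,k+n)$ is frozen. Using the least $j$ with $4^j\ge2n$, we find $|\Lambda_n|\ge c\,2^n/\sqrt n$ for large $n$. The events
$$H_{n,k}=\{w_k^{k+n-1}=y_0^{n-1}\},\qquad k\in\Lambda_n,$$
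have probability $2^{-n}$ and are pairwise independent. Their probabilities have infinite sum.

For the target $C_n(y)$, we have $p_k=1$ on $H_{n,k}$. We claim that $\mathbb E(p_i\mid H_{n,k})=2^{-n}$ for every other $i\ge1$. Let $X'$ be a copy of $y$ that is conditionally independent of it given $\omega$.

- If $i\ge n$, then $y_0^{n-1}$ is independent of the words of $X'$ at $i$ and $k$. Those two words agree with probability $2^{-n}$.
- If $i<n$, then $w_k^{k+n-1}$ is independent of $y_0^{n-1}$ and of the word of $X'$ at $i$. Those two words also agree with probability $2^{-n}$.

This proves the claim, and gives $\mathbb E(T_{2^{n+1}}\mid H_{n,k})\le3$. Hence $H'_{n,k}=H_{n,k}\cap\{T_{2^{n+1}}\le6\}$ has probability at least $2^{-n-1}$. The intersection of two distinct events of this family has probability at most four times the product of their probabilities.

By the Kochen–Stone lemma, infinitely many $H'_{n,k}$ occur with probability at least $1/4$. On each of them, $\mu_\omega(N[0,6]=0)=0$. So $\mathcal D(\omega,C_n(y))\not\to0$ on a set of positive $\nu$-measure.
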